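# A pigeonhole proof that PGL(2,q) is EKR robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunderson, Meagher, Morris, Pantangi and Shirazi proved that deleting fewer than $q(q-1)/2$ inverse pairs from the connection set of the derangement graph of $\mathrm{PGL}(2,q)$ does not change its independence number. We give a short, self-contained proof: evaluation at one suitable point injects every independent set into $\mathbb F_{q^2}\setminus\mathbb F_q$.

## 1. The theorem and previous work

Let $G$ be a transitive permutation group of degree $n\ge2$. Write $\mathrm{Der}(G)$ for its set of *derangements*, the elements with no fixed point. A *label* is a set $\{g,g^{-1}\}$ with $g\in\mathrm{Der}(G)$. For an inverse-closed set $D\subseteq\mathrm{Der}(G)$, put
$$\Gamma_D=\mathrm{Cay}(G,\mathrm{Der}(G)\setminus D).$$
Thus $g,h\in G$ are adjacent when $g^{-1}h$ is a derangement outside $D$, and $\Gamma_\varnothing$ is the derangement graph. We write $\alpha$ for the independence number.

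For points $i\ne j$, let $D_{i\to j}$ be the set of derangements taking $i$ to $j$, and put
$$\mathbf d_G=\min_{i\neq j}\bigl|\{\{g,g^{-1}\}:g\in D_{i\to j}\}\bigr|.$$
Following [1], call $G$ *EKR robust* if $\alpha(\Gamma_D)=|G|/n$ whenever $D$ has fewer than $\mathbf d_G$ labels.

**Theorem** ([1, Theorem 5.2]). *Let $q$ be any prime power, and let $G=\mathrm{PGL}(2,q)$ act on the projective line $\mathbb F_q\cup\{\infty\}$.*

1. *If $D$ has fewer than $q(q-1)/2$ labels, then $\alpha(\Gamma_D)=q(q-1)=|G|/(q+1)$. In particular, $\alpha(\Gamma_D)=\alpha(\Gamma_\varnothing)$.*
2. *$\mathbf d_G=q(q-1)/2$.*

*Hence $G$ is EKR robust.*

I take this to be the main theorem of [1], since the other infinite families shown there to be robust have $\mathbf d_G=1$, so that only $D=\varnothing$ has to be considered. The appendix covers the one other new result that [1] states as a theorem.

**Previous work.** Meagher and Spiga [2] treated $D=\varnothing$ and classified the maximum independent sets in that case. The only proof of the full theorem that I know is the one in [1], although I could not search the subsequent literature. That proof finds a cyclic subgroup of order $q+1$ that avoids $D$, and it relies on four quoted results:

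- Dickson's description of the subgroups of $\mathrm{PGL}(2,q)$, to count the conjugates of such a subgroup;
- the fact that distinct conjugates intersect trivially;
- the clique–coclique bound for vertex-transitive graphs;
- the count of all derangements from [2], which is combined with their cycle structure to find $\mathbf d_G$.

**What is new.** The statement is that of [1], and the contribution is a proof that neither quotes nor reproves any of these four results. It uses the classical action of $G$ on $\mathbb F_{q^2}\setminus\mathbb F_q$, familiar from finite upper half-planes (see [3]). This set has exactly $q(q-1)$ elements, which is the bound we want.

## 2. The proof

The group $G$ consists of the maps
$$g(x)=\frac{ax+b}{cx+d},\qquad a,b,c,d\in\mathbb F_q,\quad ad-bc\neq0.$$
The same formulas define an action on $\mathbb F_{q^2}\cup\{\infty\}$. It preserves $\mathbb F_q\cup\{\infty\}$, and therefore also the complement
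$$\Omega=\mathbb F_{q^2}\setminus\mathbb F_q,\qquad |\Omega|=q(q-1).$$
The word "derangement" always refers to the action on $\mathbb F_q\cup\{\infty\}$.

**Observation.** *If $g\ne1$ fixes some $z\in\Omega$, then $g$ is a derangement and fixes at most two points of $\Omega$.*

Indeed, the finite fixed points of $g$ are the roots of $cx^2+(d-a)x-b\in\mathbb F_q[x]$. This polynomial is nonzero because $g\neq1$. It has the root $z\notin\mathbb F_q$, so it is an irreducible quadratic. Hence it has no root in $\mathbb F_q$ and at most two in $\Omega$. Also $c\neq0$, so $g$ moves $\infty$.

**Proof of (1).** An element and its inverse have the same fixed points, so each label of $D$ fixes at most two points of $\Omega$. As there are fewer than $|\Omega|/2$ labels, some $z\in\Omega$ is fixed by no element of $D$.

If $g\neq h$ and $g(z)=h(z)$, then $g^{-1}h$ fixes $z$. It is a derangement by the Observation, and it lies outside $D$ by the choice of $z$, so $g$ and $h$ are adjacent. Thus $g\mapsto g(z)$ is injective on every independent set, and
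$$\alpha(\Gamma_D)\le|\Omega|=q(q-1).$$
Equality is attained by the stabiliser of $\infty$, which has index $q+1$ and consists of the $q(q-1)$ maps $x\mapsto ax+b$ with $a\ne0$. ∎

**Proof of (2).** The group $G$ is 2-transitive, since it contains all translations and the map $x\mapsto1/x$. Conjugation preserves derangements and inverses, so it suffices to count the labels of $D_{\infty\to0}$.

Each element taking $\infty$ to $0$ is uniquely of the form
$$g(x)=\frac{-v}{x+u},\qquad u,v\in\mathbb F_q,\quad v\neq0.$$
It is a derangement exactly when $x^2+ux+v$ is irreducible, a condition that itself forces $v\neq0$. Of the $q^2$ monic quadratics, $q(q+1)/2$ split, so $|D_{\infty\to0}|=q(q-1)/2$.

These elements have distinct labels. For if $g^{-1}$ also takes $\infty$ to $0$, then $u=0$, and so $g^{-1}=g$. ∎

## 3. Remarks

**Sharpness.** As noted in [1], the threshold is best possible. The set $D=D_{\infty\to0}\cup D_{0\to\infty}$ has exactly $q(q-1)/2$ labels. Let $B$ be the stabiliser of $\infty$ and let $t(x)=1/x$. Every element of $t^{-1}B$ takes $\infty$ to $0$, so $B\cup\{t\}$ is independent in $\Gamma_D$ and has size $q(q-1)+1$.

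**Where the saving comes from.** The stabilisers of points of $\Omega$ are in fact the cyclic subgroups used in [1], so the same cliques underlie both proofs. The argument of [1] needs these subgroups to be large and numerous, which requires information about their structure. Ours covers $G$ by the fibres of $g\mapsto g(z)$, and there are automatically at most $|\Omega|$ of these. We therefore never need the order, cyclicity, conjugacy or number of the subgroups, or even that $G$ is transitive on $\Omega$.

## Appendix. Generalised dihedral groups

For completeness, here is a proof of [1, Theorem 4.2]. It condenses the argument given there, and I claim no new idea in it.

**Proposition.** *Let $A$ be a finite abelian group and let $G=A\rtimes C_2$, with $C_2$ acting by inversion. In every faithful transitive action of $G$, of degree $n$ say, $\alpha(\Gamma_\varnothing)=|G|/n$ and $\mathbf d_G=1$. Hence $G$ is EKR robust.*

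*Proof.* If the action is regular, then $\Gamma_\varnothing$ is complete and each $D_{i\to j}$ is a singleton, so we are done. Suppose it is not regular.

If $a\in A$ fixes a point, then every point is fixed by a conjugate of $a$, that is, by $a$ or $a^{-1}$. Hence $a=1$. It follows that the two cosets of $A$ are cliques, and that the stabiliser of a point $i$ is $\{1,t\}$ with $t\notin A$. Therefore $\alpha(\Gamma_\varnothing)=2=|G|/n$. Moreover $G=A\{1,t\}$, so $A$ is transitive and $\mathbf d_G\ge1$.

By faithfulness, $t$ moves some point $a(i)$ with $a\in A$. Since $ta(i)=a^{-1}(i)$, the point $j=a^2(i)$ differs from $i$. The two elements taking $i$ to $j$ are $a^2$ and $a^2t=ata^{-1}$, and the latter fixes $a(i)$. Thus $D_{i\to j}=\{a^2\}$ and $\mathbf d_G=1$. ∎

## References

These are cited for credit only. No proof above depends on them.

1. K. Gunderson, K. Meagher, J. Morris, V. R. T. Pantangi and M. N. Shirazi, *A new measure of robustness of Erdős–Ko–Rado Theorems on permutation groups*, arXiv preprint, February 2025.
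2. K. Meagher and P. Spiga, *An Erdős–Ko–Rado theorem for the derangement graph of PGL(2,q) acting on the projective line*, J. Combin. Theory Ser. A 118 (2011), 532–544.
3. A. Terras, *Fourier Analysis on Finite Groups and Applications*, Cambridge University Press, 1999.
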